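# Flatness of random ℤ-homomorphisms on weak expanders, without containers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Park proved that a uniformly random ℤ-homomorphism on a bipartite graph with a fixed normalized spectral gap and large degree takes $O(\log\log n)$ values with high probability. We give a short, self-contained proof with explicit constants, which needs a gap of only $60\log^2 d/d$. The graph container method is replaced by one random set and one application of Jensen's inequality. A small change to the random set also gives their five-value theorem for the middle layers of the cube.

## 1. Introduction

Throughout, $\Gamma$ is a $d$-regular bipartite graph, $d\ge2$, with sides $\mathcal E,\mathcal O$ of size $n$. Its second largest adjacency eigenvalue $\lambda$ is at most $(1-\delta)d$, where $0<\delta\le1$. We write $\log$ for $\log_2$.

A *homomorphism* is a map $h:V(\Gamma)\to\mathbb Z$ with $|h(u)-h(v)|=1$ on every edge. Let $\mathbf h$ be uniform among the homomorphisms that vanish at a fixed vertex. Equivalently, $\mathbf h$ is uniform among homomorphisms modulo additive constants. Let $R(h)$ be the number of values of $h$.

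**Previous results.** Peled, Samotij and Yehudayoff [PSY] proved that $R(\mathbf h)=O(\log\log n)$ with high probability when $\lambda\le d/(300\log d)$, and asked about weaker expanders. For bounded degree this order is optimal, by Benjamini, Yadin and Yehudayoff [BYY]. Krueger, Li and Park [KLP] treated the related model of Lipschitz functions for $\lambda<d/5$.

Dong and Park [DP, Theorem 1.1] proved the $O(\log\log n)$ bound for every fixed $\delta>0$ and all $d\ge d_0(\delta)$. They also proved that $R(\mathbf h)\le5$ with high probability on the middle layers of the cube [DP, Theorem 1.2]. For the whole cube, this bound is due to Galvin [Ga], building on Kahn [Ka].

To my knowledge, [DP] contains the only previous proofs of its two theorems. They use the Sapozhenko–Galvin container method: small covers, approximating pairs and quadruples, and a four-case reconstruction lemma. This is followed by a sum over sequences of "merge" operations.

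**Results.**

**Theorem 1.** *If $\delta\ge 60\log^2 d/d$, then*
$$\mathbb P\Big(R(\mathbf h)>9+\frac4\delta\log\log n\Big)\le 2n^{-14}.$$

For fixed $\delta$, the hypothesis holds for all large $d$. So Theorem 1 contains the main theorem of [DP] at full strength, with $C(\delta)=13/\delta$. Dong and Park note that their $\delta$ may tend to zero. As written, their estimates for general graphs require $\delta\gg\log^2d/\sqrt d$.

**Theorem 2.** *Let $\Gamma$ be the graph induced on the two middle layers of $\{0,1\}^{2d-1}$, or the cube $\{0,1\}^d$. Then $\mathbb P(R(\mathbf h)>5)\le 2^{-\Omega(d^2)}$ as $d\to\infty$.*

**What is new.** A standard argument shows that a given connected set $A$ is a peak of $\mathbf h$ with probability at most $2^{-|\partial A|}$. The difficulty is to sum this over $A$, and this is the purpose of the containers in [DP].

We do not count the sets $A$. We construct one random set in which the component of a fixed vertex equals $A$ with probability much larger than $2^{-|\partial A|}$. These events are disjoint, so the sum is small. This is Lemma 5, the new ingredient. The proof of Theorem 1 occupies Sections 2–4 and quotes no outside result.

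**Credit for ideas.** Lemma 3 is Tanner's argument [Ta]. Lemma 4 is the usual Peierls map, which appears in [PSY] and as the merge operation of [DP]. Bounding the number of connected sets by disjoint percolation events is classical [Ke]. The use of a sparse sample to locate a set approximately goes back to Sapozhenko [Sa]. The map $\pi$ in Section 5 is a min-hash in the sense of Broder [Br].

## 2. Two standard lemmas

Write $N(S)$ for the neighbourhood of $S$, and $N^i(S)$ for its $i$-th iterate. For $S$ inside one side and $w$ in the other, put $r_S(w)=|N(w)\cap S|/d$. Since $\sum_w r_S(w)=|S|$, we have
$$\tau(S):=\sum_w r_S(w)\big(1-r_S(w)\big)=|S|-\sum_w r_S(w)^2 .$$

**Lemma 3.** $\ |N(S)|-|S|\ \ge\ \tau(S)\ \ge\ \delta|S|\,(1-|S|/n)$.

*Proof.* First, $\tau(S)\le\sum_{w\in N(S)}(1-r_S(w))=|N(S)|-|S|$.

Next, $r_S$ is obtained from $\mathbf 1_S$ by averaging over neighbours. This operation preserves constants. It sends mean-zero vectors to mean-zero vectors and multiplies their norm by at most $1-\delta$. Hence
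$$\sum_w r_S(w)^2\le \frac{|S|^2}n+(1-\delta)^2\Big(|S|-\frac{|S|^2}n\Big),$$
which gives the second inequality. ∎

Join two vertices on the same side if they have a common neighbour. A set is *linked* if it is connected in this auxiliary graph, and *component* always refers to this graph. A *peak* of $h$ in $\mathcal E$ is a component of $\{u\in\mathcal E:h(u)\ge k\}$ for some $k$. Peaks in $\mathcal O$ are defined in the same way, and everything below is symmetric in the two sides.

For $A\subseteq\mathcal E$, let
$$\partial A=\{y\in N(A):N(y)\not\subseteq A\}.$$
If $w\notin A$ then $r_{N(A)}(w)=r_{\partial A}(w)$, and if $w\in A$ then $r_{N(A)}(w)=1$. Comparing term by term gives
$$\tau(\partial A)\ge\tau(N(A)).\tag{1}$$

**Lemma 4.** *For every $A\subseteq\mathcal E$, we have $\mathbb P(A\text{ is a peak of }\mathbf h)\le2^{-|\partial A|}$.*

*Proof.* Let $A$ be a peak of $h$. If $y\in\partial A$ has neighbours $u\in A$ and $w\notin A$, then $h(u)>h(w)$. So $h(u)=h(y)+1$ and $h(w)=h(y)-1$.

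For $J\subseteq\partial A$, obtain $h_J$ from $h$ by subtracting $2$ on $A\cup(N(A)\setminus\partial A)\cup J$. An edge that avoids $\partial A$ has both or neither of its ends lowered. A vertex $y\in\partial A$ now has height $h(y)$ or $h(y)-2$, and all its neighbours have height $h(y)-1$. Thus $h_J$ is a homomorphism.

From $h_J$ we recover $J$ as the set of vertices of $\partial A$ lying below their neighbours, and then we recover $h$. So $(h,J)\mapsto h_J$ is injective on homomorphisms modulo constants. ∎

## 3. The key lemma

**Lemma 5.** *Let $\varepsilon=15\log^2d/d$. For every $x\in\mathcal E$,*
$$\sum_{A\ni x,\ A\text{ linked}}2^{-|\partial A|+\tau(\partial A)-\varepsilon|N(A)|}\le1 .$$

*Proof.* Put $q=d^{-2/(d-1)}$ and $p=1-q$, so that $p\le 2\ln d/(d-1)\le3\log d/d$. Then
$$q^{d-k}\le(k/d)^2\qquad(1\le k\le d),\tag{2}$$
because $2\ln(k/d)-(d-k)\ln q$ is concave in $k$ and vanishes at $k=1$ and $k=d$.

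**The random set.** Let $T$ contain each vertex of $\mathcal O$ independently with probability $p$. Independently, give each $y\in\mathcal O$ a *guess* $\xi(y)\in\{0,1,2\}$, equal to $1$ or $2$ with probability $d^{-4}$ each. Define $Y\subseteq\mathcal E$ by letting each $w\in\mathcal E$ look at the guesses on $N(w)\cap T$:

- if one of them is $1$, then $w\in Y$;
- otherwise, if one of them is $0$, then $w\notin Y$;
- otherwise, an independent fair coin decides whether $w\in Y$.

For a linked set $A\ni x$, let $F_A$ be the event $Y\cap N^2(A)=A$. On $F_A$, the component of $x$ in $Y$ is $A$. So these events are disjoint, and it suffices to show that $\mathbb P(F_A)$ is at least the term of the sum indexed by $A$.

Fix $A$ and let $g=|N(A)|$. Define the *type* of $y\in\mathcal O$ by
$$\sigma(y)=\begin{cases}0&\text{if }y\notin N(A),\\ 1&\text{if }N(y)\subseteq A,\\ 2&\text{if }y\in\partial A.\end{cases}$$
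Every neighbour of a vertex $w\in\mathcal E$ has type $2$ or type $\mathbf 1_A(w)$.

**Guessing the types.** Call the guesses *correct* if they equal $\sigma$ on $T\cap N^3(A)$. Since $1-2d^{-4}\ge2^{-4/d^4}$, any prescription of at most $a$ values of $\xi$, at most $b$ of them nonzero, has probability at least
$$2^{-4a/d^4-4b\log d}.\tag{3}$$
We have $|N^3(A)|\le d^2g$, and $\sigma$ vanishes outside $N(A)$. So, given $T$, the guesses are correct with probability at least $2^{-c}$, where
$$c=4g/d^2+4\,|T\cap N(A)|\log d .$$

**Tossing the coins.** Suppose the guesses are correct. Every $w\in N^2(A)$ with a neighbour in $T\setminus\partial A$ then lies in $Y$ exactly when it lies in $A$. The remaining vertices,
$$U=\{w\in N^2(A):N(w)\cap T\subseteq\partial A\},$$
toss coins. Therefore $\mathbb P(F_A\mid T)\ge2^{-c-|U|}$.

A vertex $w\in N^2(A)$ with $k$ neighbours in $\partial A$ lies in $U$ with probability $q^{d-k}$. If $k\ge1$, this is at most $r_{\partial A}(w)^2$ by (2). If $k=0$, then $w\in A$ and the probability is $q^d\le d^{-2}$. As $|A|\le g$,
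$$\mathbb E|U|\le\sum_w r_{\partial A}(w)^2+g/d^2=|\partial A|-\tau(\partial A)+g/d^2 .$$

By Jensen's inequality,
$$\log\mathbb P(F_A)\ \ge\ -\mathbb E|U|-\mathbb Ec\ \ge\ -|\partial A|+\tau(\partial A)-\big(g/d^2+\mathbb Ec\big).\tag{4}$$
Finally, $g/d^2+\mathbb Ec=5g/d^2+4pg\log d\le\varepsilon g$. ∎

## 4. Proof of Theorem 1

Call a linked set $A\subseteq\mathcal E$ *bad* if $d\log n\le|N(A)|\le n/2$. The hypothesis gives $\varepsilon\le\delta/4$ and $\delta d\ge60$. By (1) and Lemma 3, every bad $A$ satisfies
$$\tau(\partial A)-\varepsilon|N(A)|\ge\frac\delta4|N(A)|\ge15\log n .$$
By Lemmas 4 and 5, a given $x$ lies in a bad peak of $\mathbf h$ with probability at most $n^{-15}$. Also, $-\mathbf h$ has the same law as $\mathbf h$. So with probability at least $1-2n^{-14}$, neither $\mathbf h$ nor $-\mathbf h$ has a bad peak. Fix such an outcome $h$.

Let $m\in h(\mathcal O)$ be a median of $h$ on $\mathcal O$: at most $n/2$ vertices of $\mathcal O$ lie above $m$, and at most $n/2$ lie below. Suppose $x\in\mathcal E$ has $h(x)>m+1$. By parity, $h(x)=m+3+2j$ for an integer $j\ge0$.

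Let $A$ be the component of $x$ in $\{u\in\mathcal E:h(u)\ge m+3\}$. Then $h>m$ on $N(A)$, so $|N(A)|\le n/2$. Since $A$ is not bad, $|N(A)|<d\log n$.

The set $N^{2j}(x)$ is linked, contains $x$, and has all its heights at least $m+3$. It therefore lies in $A$, so $N^{2j+1}(x)\subseteq N(A)$. By Lemma 3 the sizes $|N^i(x)|$ are nondecreasing, so they are at most $n/2$ for $i\le2j+1$. Applying Lemma 3 repeatedly, starting from $|N(x)|=d$, gives
$$d\log n>|N^{2j+1}(x)|\ge d\,(1+\delta/2)^{2j}\ge d\,2^{\delta j}.$$
Hence $j\le\delta^{-1}\log\log n$.

Every vertex of $\mathcal O$ has a neighbour in $\mathcal E$, so $h\le m+4+\frac2\delta\log\log n$ everywhere. The same argument applied to $-h$ gives $h\ge m-4-\frac2\delta\log\log n$. Thus $R(h)\le9+\frac4\delta\log\log n$. ∎

## 5. Proof of Theorem 2

Let $\Gamma$ be the middle layers graph or the cube, with $d$ large. Then $2^{d-1}\le n\le4^d$. We use three standard facts.

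**(a)** The second eigenvalue is $d-1$ for the middle layers and $d-2$ for the cube, so we may take $\delta=1/d$. (The middle layers graph is the bipartite double cover of the Kneser graph $K(2d-1,d-1)$. The eigenvalues of the latter are $(-1)^i(d-i)$ for $0\le i<d$, and $d$ is simple [GR, §9.4].)

**(b)** Two vertices at distance two have exactly $\kappa$ common neighbours, where $\kappa=1$ for the middle layers and $\kappa=2$ for the cube. So each vertex has exactly $K=d(d-1)/\kappa$ vertices at distance two.

**(c)** Any $s$ vertices of a cube, and hence of $\Gamma$, span at most $\frac s2\log s$ edges [Ha].

Call a linked set $A$ *medium* if $K\le|N(A)|\le0.98n$. For such a set, write $g=|N(A)|$ and $t=\tau(\partial A)$.

### Step 1: medium sets have large $t$

We claim that
$$t\ge\frac g{50d}\qquad\text{and}\qquad t\ge\frac{d^2}{50}.\tag{5}$$
The first bound follows from (1), Lemma 3 and (a). It implies the second when $g\ge d^3$.

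Suppose $g<d^3$. Write $r=r_{N(A)}$ and $S=\{w:r(w)>1/2\}$, so that $|S|\le2g$. Applying (c) to $S\cup N(A)$ gives
$$\sum_{w\in S}r(w)\le\frac{3g\log(3g)}{2d}\le\frac g3 .$$
Hence $t\ge\tau(N(A))\ge\frac12\sum_{w\notin S}r(w)\ge g/3\ge K/3\ge d^2/50$.

### Step 2: medium peaks are unlikely

The loss $\varepsilon g$ in Lemma 5 is now too large. We reduce it by letting nearby vertices share their guesses.

Give the vertices of $\mathcal O$ independent uniform times in $[0,1]$. Let $\pi(y)$ be the earliest of the $K$ vertices at distance two from $y$. Let $\xi'$ be a copy of $\xi$, with $T,\pi,\xi,\xi'$ independent. Construct $Y$ as in Lemma 5, but take the guess at $y$ to be
$$\xi(y)+\xi'(\pi(y))\pmod 3 .$$

Fix a medium set $A\subseteq\mathcal E$ containing $x$. The guesses are correct if, for every $y\in T\cap N^3(A)$,
$$\xi'(\pi(y))=\sigma(\pi(y))\quad\text{and}\quad\xi(y)\equiv\sigma(y)-\sigma(\pi(y))\pmod3 .$$
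Given $T$ and $\pi$, this prescribes at most $2d^2g$ independent variables. The number of nonzero prescribed values is at most
$$b=|N(A)\cap\pi(\mathcal O)|+|\{y\in T:\sigma(y)\ne\sigma(\pi(y))\}| .$$
The coin-tossing step is unchanged. So, using (3) and conditioning on $(T,\pi)$ in place of $T$, we obtain (4) with $c=8g/d^2+4b\log d$. We now bound the expectations of the two terms of $b$.

For the first term, let $s=2\ln K/K$. If $z=\pi(y)$ has time greater than $s$, then so do all $K$ vertices at distance two from $y$. For a given $z$ there are $K$ possible vertices $y$. Hence
$$\mathbb P(z\in\pi(\mathcal O))\le s+K(1-s)^K=O(\log d/d^2).$$

For the second term, (b) shows that $\pi(y)$ is distributed as the end $z$ of a uniformly random path $y,w,z$ with $z\ne y$. Each $w\in\mathcal E$ has $d\,r_{\partial A}(w)$ neighbours of type $2$, and its other neighbours all have type $\mathbf 1_A(w)$. Counting paths by their middle vertex gives
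$$\sum_y\mathbb P\big(\sigma(y)\ne\sigma(\pi(y))\big)=\frac1{d(d-1)}\sum_w2d^2\,r_{\partial A}(w)\big(1-r_{\partial A}(w)\big)\le4t .$$

Since $g\le50dt$ by (5), we get
$$\mathbb Eb\le O(g\log d/d^2)+4pt=O(t\log d/d).$$
Thus $g/d^2+\mathbb Ec=O(t\log^2d/d)$, which is at most $t/2$ for large $d$. Now (4) and (5) give
$$\mathbb P(F_A)\ge2^{-|\partial A|+d^2/100}.$$
The events $F_A$ are disjoint. By Lemma 4, $x$ therefore lies in a medium peak with probability at most $2^{-d^2/100}$. So, except with probability $4n2^{-d^2/100}=2^{-\Omega(d^2)}$, neither $\mathbf h$ nor $-\mathbf h$ has a medium peak on either side.

### Step 3: at most five values

Suppose neither $h$ nor $-h$ has a medium peak. Shift $h$ so that its values are $0,1,\dots,M$, and let $V_i=h^{-1}(i)$.

Take $v\in V_M$. The set $N(v)$ is linked and has height $M-1$, so it lies in a peak $A$ on which $h\ge M-1$. We have $|N(A)|\ge|N^2(v)|\ge K$. Since $A$ is not medium, $|N(A)|>0.98n$. Thus $h\ge M-2$ on more than 98% of the side containing $V_M$. Symmetrically, $h\le2$ on more than 98% of the side containing $V_0$.

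By regularity, more than 98% of the edges have an end of height at least $M-2$, and more than 98% have an end of height at most $2$. Some edge has both properties, so $M\le5$.

If $M=5$, the same two statements about the sides give $|V_1|,|V_4|<0.02n$. Since $N(V_0)\subseteq V_1$ and $N(V_5)\subseteq V_4$, also $|V_0|,|V_5|<0.02n$. These four sets, together with the choice of which side has even heights, determine $h$. With $H$ the binary entropy function, the number of such $h$ is at most
$$2\Big(\sum_{i\le0.02n}\binom ni\Big)^4\le2^{1+4H(0.02)n}\le2^{1+0.6n}.$$
There are at least $2^n$ homomorphisms modulo constants, namely those equal to $0$ on $\mathcal E$ and $\pm1$ on $\mathcal O$. Therefore
$$\mathbb P(R(\mathbf h)>5)\le4n2^{-d^2/100}+2^{1-0.4n}=2^{-\Omega(d^2)}.\qquad∎$$
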